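\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\area}{area}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H^3}
\newcommand{\En}{\mathcal E}
\newcommand{\ii}{\mathbf i}

\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\begin{document}

\title[Rigidity beyond the Delaunay condition]{Rigidity of triangulations of the plane beyond the Delaunay condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose a geodesic triangulation of the plane is discretely conformal, in the sense of Luo, to a geodesic embedding of the same complex. We prove that the two are similar whenever the angles of the first stay away from $\pi$. Nothing is assumed about the second, and neither has to be Delaunay. The proof rests on an energy identity and on a winding estimate for simple polygons. We also prove similarity when both are Delaunay, with no uniform bound and no condition on the image of the embedding, by a reduction to a theorem of Luo, Luo and Rao. Finally, we show that some hypothesis is necessary: a triangulation of the plane can be discretely conformal to a triangulation of a bounded domain.
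\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Every injective holomorphic map from $\C$ to $\C$ is affine. This paper studies the hypotheses under which the same is true for Luo's discrete conformal maps.

Let $T=(V,E,F)$ be a simplicial triangulation of a surface $|T|$. A \emph{geodesic embedding} is a topological embedding $\phi:|T|\to\C$ that sends each edge to a segment. If it is onto, it is a \emph{geodesic homeomorphism}. Its \emph{PL metric} is the length function $l_{ij}=|\phi(i)-\phi(j)|$ on $E$.

\begin{definition}[\cite{Luo}]
Two PL metrics $l,l'$ are discretely conformal, written $l'=u*l$, if $u:V\to\mathbb R$ satisfies $l'_{ij}=e^{(u_i+u_j)/2}l_{ij}$ for all $ij\in E$.
\end{definition}

A PL metric is \emph{Delaunay} if the two angles opposite each interior edge have sum at most $\pi$. It is \emph{uniformly Delaunay} if these sums are bounded away from $\pi$, and \emph{uniformly nondegenerate} if its angles are bounded away from $0$. It satisfies the \emph{maximum angle condition}, familiar from finite elements \cite{BA}, if all its angles are at most $\pi-\epsilon$ for some $\epsilon>0$. Our main result is as follows.

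\begin{theorem}\label{main}
Let $\phi:|T|\to\C$ be a geodesic homeomorphism and $\phi':|T|\to\C$ a geodesic embedding, with PL metrics $l$ and $l'=u*l$. Assume that either

(a) $l$ satisfies the maximum angle condition, or

(b) $l$ and $l'$ are both Delaunay.\\
Then $u$ is constant.
\end{theorem}

The statement without any hypothesis is false.

\begin{theorem}\label{example}
There exist a triangulation $T$, a geodesic homeomorphism $\phi:|T|\to\C$ and a geodesic embedding $\phi':|T|\to\C$ with bounded image, whose PL metrics are discretely conformal.
\end{theorem}

For the regular hexagonal triangulation, rigidity was proved by Wu--Gu--Sun \cite{WGS} when $l'$ is uniformly acute, and by Luo--Sun--Wu \cite{LSW} and Dai--Ge--Ma \cite{DGM} when $l'$ is Delaunay. For general $T$, Dai--Wu \cite{DW} proved it under four simultaneous assumptions: $l$ is uniformly nondegenerate, $l$ is uniformly Delaunay, $l'$ is uniformly nondegenerate, and $l'$ is Delaunay. Each of the first two implies the maximum angle condition. So by case (a), either one of them suffices alone. In particular, the regular hexagonal triangulation is rigid among all geodesic embeddings.

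More recently, Luo--Luo--Rao \cite{LLR} proved a Cauchy-type theorem for noncompact convex sets in $\HH$. It settles case (b) when $\phi'$ is also onto \cite[Corollary 1.4]{LLR}. Zhao \cite{Zhao} treated convex sets whose ideal boundaries consist of countably many points and round disks; see \cite{LLRZ} for the resulting uniformization theory. These theorems need both surfaces to be convex, with ideal boundaries of a prescribed kind. In case (b) neither property is known in advance for $\phi'$, and in case (a) neither surface need be even locally convex.

\begin{rmk}
We do not settle the mixed case in which $l$ is Delaunay with angles approaching $\pi$ and $l'$ is not Delaunay.
\end{rmk}

In Section \ref{one} we attach to each triangle $t$ a \emph{distortion} $\mu_t\ge0$, which vanishes exactly when $u$ is constant on the vertices of $t$. Theorem \ref{main} is a consequence of the next three propositions and the theorem of Luo--Luo--Rao.

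\begin{prop}\label{finite}
In case (a), $\sum_{t\in F}\mu_t<\infty$.
\end{prop}

\begin{prop}\label{zero}
In case (a), if $\sum_{t\in F}\mu_t<\infty$, then every $\mu_t$ is zero.
\end{prop}

\begin{prop}\label{convex}
In case (b), for each of $\phi$ and $\phi'$, the ideal triangles in $\HH$ spanned by the faces form the boundary of a closed convex set with interior. Its ideal boundary consists of the vertices and $\infty$.
\end{prop}

The maximum principle used in \cite{DW} is not available in case (a). Instead, we bound the distortion inside a circle by the integral of a rotation angle against the conformal factor along the circle. The expected bound for this integral is linear in the nearby distortion. Because $\phi'$ is injective, the image of the circle cannot wind much, and this gives a sublinear bound. Iterating it proves Proposition \ref{finite}. Proposition \ref{zero} comes from the same identity on large circles. Proposition \ref{convex} uses the hyperbolic interpretation of Bobenko--Pinkall--Springborn \cite{BPS} and the classical length--area method.

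\subsection{Notations and conventions}
Write $D_r=\{|z|<r\}$, $\ii=\sqrt{-1}$, $z_i=\phi(i)$, $z'_i=\phi'(i)$ and $x_i=e^{-u_i/2}$. Thus $l'_{ij}=l_{ij}/(x_ix_j)$. We identify a face $t$ with its closed image under $\phi$, and $t'$ denotes its image under $\phi'$. The set $\Omega'=\phi'(|T|)$ is open, and the triangles $t'$ are locally finite in it. After a reflection and a translation, $\phi'\circ\phi^{-1}$ preserves orientation and $0$ is a vertex of $\phi$.

Up to Section \ref{constant} we are in case (a), and all angles of $l$ are at most $\pi-\epsilon$. The positive constants $c,C$, and those implicit in $\lesssim$, $\asymp$ and $O(\cdot)$, depend only on $\epsilon$.

\section{The rotation function and the distortion of a triangle}
\subsection{Rotation and energy}
Let $\alpha_i,\alpha'_i$ be the angles of $t,t'$ at $i$, and put $a_i=\alpha'_i-\alpha_i$. These numbers sum to zero in each triangle and around each vertex. Since $|T|$ is simply connected, there is a function $\omega:E\to\mathbb R$ with
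\begin{equation}\label{omega}
z'_j-z'_i=e^{(u_i+u_j)/2+\ii\omega_{ij}}(z_j-z_i),\qquad \omega_{ik}-\omega_{ij}=a_i
\end{equation}
for every counterclockwise triangle $ijk$; compare \cite{LP}. The \emph{energy} of $t$ is $\En_t=-\sum_{i\in t}a_iu_i$.

The following fact expresses the concavity of the volume of an ideal tetrahedron \cite{Rivin,BPS}.

\begin{lemma}\label{monotone}
For any two Euclidean triangles related by a conformal factor $u$, we have $-\sum a_iu_i\geq0$.
\end{lemma}
\begin{proof}
By the sine law, $\log(\sin\alpha'_i/\sin\alpha_i)+u_i/2$ does not depend on $i$. Hence
\[
-\sum a_iu_i=2\int_0^1\sum a_i^2\cot(\alpha_i+\sigma a_i)\,d\sigma .
\]
For the angles $\beta_i$ of any triangle, the form $\sum a_i^2\cot\beta_i$ with $a_3=-a_1-a_2$ has determinant $1$ and leading coefficient $\cot\beta_1+\cot\beta_3>0$.
\end{proof}

\subsection{Estimates on a single triangle}\label{one}
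Label the vertices of $t$ by $1,2,3$ so that $12$ is a shortest side, called the \emph{base}, and $x_1\geq x_2$. Put $\omega_t=\omega_{23}$ and
\begin{gather*}
s=l_{12},\qquad \ell=\diam t,\qquad \theta=s/\ell,\qquad y=x_2/x_1\le 1,\qquad \Lambda=x_3/x_1,\\
N=|\Lambda-1|+(1-y)/\theta,\qquad \mu_t=\theta N\min(1,N).
\end{gather*}
We have $l_{13},l_{23}\in[\ell/2,\ell]$. The maximum angle condition gives
\[
\alpha_1,\alpha_2\in[\epsilon/2,\pi-\epsilon],\qquad \alpha_3\asymp\theta,\qquad \area t\asymp s\ell.
\]
The triangle $t'$ is similar to the one with sides $b_1=l_{23}$, $b_2=yl_{13}$, $b_3=\Lambda s$, where $b_i$ is opposite $i$. Its triangle inequalities give
\begin{equation}\label{tri}
\theta\Lambda\le2,\qquad N\le3(1+\Lambda),\qquad \mu_t\lesssim1,\qquad y<\tfrac14\ \Rightarrow\ \theta\Lambda\ge\tfrac14 .
\end{equation}
Split the energy as $\En_t=\En_{12}+\En_{13}$, where
\[
\En_{12}=a_2(u_1-u_2)=2a_2\log y,\qquad \En_{13}=a_3(u_1-u_3)=2a_3\log\Lambda .
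\]

\begin{lemma}\label{triangle}
(a) $|a_2|\lesssim\min(1,N)$ and $|a_3|\lesssim\theta N\le\theta+\mu_t$.

(b) $\En_{12},\En_{13}\ge-C\mu_t$. If $\En_{13}<0$, then $\Lambda\gtrsim1$ and $|a_3|\lesssim\theta$.

(c) There is $K=K(\epsilon)>1$ such that $\En_{12}+a_3\Delta\gtrsim\mu_t$ whenever $\Lambda\geq K$ and $2\log K\le\Delta\le2\log\Lambda$.

(d) $\En_t\gtrsim\mu_t$.
\end{lemma}
\begin{proof}
(a) Suppose first that $N$ is below a small constant. Then
\[
\cos\alpha'_2=\frac{l_{23}^2-y^2l_{13}^2+\Lambda^2s^2}{2\Lambda s\,l_{23}}=\cos\alpha_2+O(N),
\]
so $a_2=O(N)$. This computation also shows that the $b_i$ automatically form a triangle when $N$ is small. Next, $\alpha'_3$ is acute and $\sin\alpha'_3=(b_3/b_2)\sin\alpha'_2=(1+O(N))\sin\alpha_3$, so $a_3=O(\theta N)$. For $N\gtrsim1$, use the bound $\alpha'_3\le\pi b_3/b_1\le2\pi\theta\Lambda$, which always holds.

(b) If $y$ is small, then $\alpha'_2\le\pi b_2/b_1\le 2\pi y<\alpha_2$, so $\En_{12}\ge0$. Otherwise $|\log y|\lesssim\theta N$, and (a) gives $|\En_{12}|\lesssim\mu_t$.

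If $\Lambda$ is small, then $\alpha'_3<\alpha_3$, so $\En_{13}\geq0$. Hence $\En_{13}<0$ forces $\Lambda\gtrsim1$, and so $|\log\Lambda|\lesssim N$. It also forces either $\Lambda\le1$, so that $N\lesssim1$, or $-\alpha_3<a_3<0$. In both cases $|a_3|\lesssim\theta\min(1,N)$.

(c) For large $\Lambda$ we have $\mu_t\asymp\theta\Lambda$. We claim that
\begin{equation}\label{fat}
\En_{12}\ge c\,\theta\Lambda-C\alpha'_3 .
\end{equation}
Fix a small $c_1>0$. If $\alpha'_3\ge c_1\theta\Lambda$, the claim follows from (b). Otherwise the inequality $b_3\le|b_1-b_2|+\alpha'_3\ell$ gives $|b_1-b_2|\ge\Lambda s/2$. Since $|l_{13}-l_{23}|\le s$, this means that $b_1>b_2$ and $1-y\ge\theta\Lambda/4$. So $\alpha'_2$ is acute, and $\sin\alpha'_2=(b_2/b_3)\sin\alpha'_3\le c_1$. Thus $a_2\le-\epsilon/4$ and $\En_{12}\gtrsim1-y\gtrsim\theta\Lambda$, which proves \eqref{fat}. It follows that
\[
\En_{12}+a_3\Delta\ge c\,\theta\Lambda+(\Delta-C)\alpha'_3-2\alpha_3\log\Lambda ,
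\]
and the right side is $\gtrsim\theta\Lambda$ if $K$ is large.

(d) If $\Lambda\ge K$, apply (c) with $\Delta=2\log\Lambda$. If $\Lambda<K$, then $n=|u_1-u_3|+|u_1-u_2|/\theta$ satisfies $n\gtrsim N$, and we may assume $n>0$. Let $\sigma_0=\min(1,c/n)$ with $c$ small. For $0\le\sigma\le\sigma_0$, the factor $\sigma u$ has a small value of $N$. By the proof of (a), it defines a triangle $t_\sigma$ whose angles $\alpha_i(\sigma)$ obey the same bounds as those of $t$, up to constants. Luo's formula for the derivative of the angles \cite{Luo} gives
\[
-\sum_i u_i\frac{d\alpha_i}{d\sigma}=\frac12\sum_{ij}(u_i-u_j)^2\cot\alpha_k(\sigma),
\]
where $k$ is the vertex opposite $ij$. The right side is the Dirichlet integral over $t_\sigma$ of the affine function with vertex values $u_i$, so it is $\asymp\theta n^2$. Integrate over $[0,\sigma_0]$, and apply Lemma \ref{monotone} to $t_{\sigma_0}$ and $t'$. We get $\En_t\gtrsim\theta n^2\sigma_0\gtrsim\mu_t$.
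\end{proof}

\subsection{Interpolating the factor and the map}
Let $X$ be the function on $\C$ that is affine on each triangle with $X(z_i)=x_i$, and let $U=-2\log X$. Then $U(z_i)=u_i$, and $U$ is monotone along each edge. Barycentric coordinates in $t$ are denoted by $\lambda_i$.

\begin{lemma}\label{U}
(a) Each $z\in t$ lies within $2e^{-U(z)}\diam t'$ of a vertex whose barycentric coordinate is largest. Also $\lambda_3^2\Lambda\ell\le2e^{-U(z)}\diam t'$.

(b) For $\xi>0$, the set $\{z\in t:|\nabla U|>\xi\}$ has area $\lesssim\mu_t/\xi^2$. If $\xi\ge C/\delta$, the part of this set at distance at least $\delta$ from the base has area $\lesssim\theta/\xi^2$.
\end{lemma}
\begin{proof}
(a) From $X^2\ge4\lambda_i\lambda_jx_ix_j$ we get $4\lambda_i\lambda_jl_{ij}\le e^{-U}l'_{ij}$. If $\lambda_i\geq1/3$, combine this with $|z-z_i|\le\lambda_jl_{ij}+\lambda_kl_{ik}$. The second assertion follows from $X\ge\lambda_3x_3$ and $l'_{13}=\Lambda l_{13}/x_3^2$.

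(b) Since $\alpha_1$ is bounded away from $0$ and $\pi$, we have
\[
|\nabla U|\lesssim\frac N\ell\cdot\frac{x_1}{X},\qquad \frac X{x_1}=\lambda_1+y\lambda_2+\Lambda\lambda_3 .
\]
We distinguish three cases and use \eqref{tri} in each.

If $y\ge1/4$ and $\Lambda\le1$, then $N\lesssim1$ and $X/x_1\gtrsim1-\lambda_3\ge|z-z_3|/\ell$. So $|\nabla U|\lesssim N/|z-z_3|$, and the area is $\lesssim\theta N^2/\xi^2$.

If $y\ge1/4$ and $\Lambda>1$, then $X/x_1\gtrsim1+\Lambda\lambda_3\gtrsim\Lambda(\theta+\lambda_3)\ge\Lambda|z-z_1|/\ell$. So $|\nabla U|\lesssim\min(N/\ell,1/|z-z_1|)$. The set is empty unless $\xi\lesssim N/\ell$, and then its area is $\lesssim s\min(\ell,1/\xi)\lesssim\mu_t/\xi^2$.

If $y<1/4$, then $\Lambda\asymp1/\theta$, $\mu_t\asymp1$ and $X/x_1\geq\lambda_1+\Lambda\lambda_3\gtrsim|z-z_2|/s$. So $|\nabla U|\lesssim1/|z-z_2|$, and the area is $\lesssim\xi^{-2}$.

In the last two cases $|\nabla U|\lesssim1/\delta$ at distance at least $\delta$ from the base. This proves the second assertion.
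\end{proof}

On $t$, define
\[
g=\sum\lambda_ix_i^2,\qquad f=\frac1g\sum\lambda_ix_i^2z'_i,\qquad h=\Big(\sum_{i<j}\lambda_i\lambda_jl_{ij}^2\Big)^{1/2}.
\]
Here $f:t\to t'$ is the circumcircle-preserving projective map of \cite{BPS}, and $h$ is the height of the hemisphere over the circumdisk of $t$. The corresponding height for $t'$ at $f(z)$ is $h(z)/g(z)$. For $z,\tilde z\in t$ we have $\sum_{i,j}\lambda_i\tilde\lambda_jl_{ij}^2=|z-\tilde z|^2+h^2+\tilde h^2$, where a tilde denotes the value at $\tilde z$. Comparing with the same identity in $t'$ gives, for triangles of any shape,
\begin{equation}\label{iso}
|f-\tilde f|^2+(h/g-\tilde h/\tilde g)^2=\frac{|z-\tilde z|^2+(h-\tilde h)^2}{g\tilde g}.
\end{equation}
For a point $p=\lambda_iz_i+\lambda_jz_j$ of an edge $ij$, put
\[
\hat p=\frac{\lambda_i^2z_i+\lambda_j^2z_j}{\lambda_i^2+\lambda_j^2},\qquad p^*=f(\hat p).
\]
The point $\hat p$ lies between $p$ and the nearer endpoint. The map $p\mapsto p^*$ is a homeomorphism of each edge onto its image under $\phi'$, and it does not depend on the choice of adjacent triangle.

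\begin{lemma}\label{lip}
Let $p,q\in\partial t$.

(a) $|\hat p-\hat q|\lesssim|p-q|$ and $|p^*-q^*|\lesssim e^{(U(p)+U(q))/2}|p-q|$.

(b) If $N\leq c$, then $p^*-q^*=e^{U(p)+\ii\omega_t}(\hat p-\hat q)(1+O(N))$.
\end{lemma}
\begin{proof}
(a) Write $p=z_i+\lambda\zeta$ and $q=z_i+\lambda'\zeta'$, where $\zeta=z_j-z_i$, $\zeta'=z_k-z_i$ and $\lambda\le\lambda'$; we allow $j=k$. Then $(\hat p-z_i,h(\hat p))=(\psi(\lambda)\zeta,\chi(\lambda)|\zeta|)$, where $\psi,\chi$ are fixed Lipschitz functions vanishing at $0$. Hence
\[
|\hat p-\hat q|+|h(\hat p)-h(\hat q)|\lesssim\lambda|\zeta'-\zeta|+(\lambda'-\lambda)|\zeta'|\lesssim|p-q|.
\]
The last step holds because $q-p=\lambda(\zeta'-\zeta)+(\lambda'-\lambda)\zeta'$, and for $j\ne k$ the vectors $\zeta'-\zeta$ and $\zeta'$ form the angle $\alpha_k\le\pi-\epsilon$. Now use \eqref{iso} and $g(\hat p)\ge X(p)^2/2$.

(b) The map $f$ is the composition of
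\[
\Pi=z_1+G^{-1}\big(\lambda_2y^2(z_2-z_1)+\lambda_3\Lambda^2(z_3-z_1)\big),\qquad G=\lambda_1+\lambda_2y^2+\lambda_3\Lambda^2,
\]
with the affine map $t\to t'$. We have $G=1+O(N)$ and $\ell|\nabla G|=O(N)$. The angle between $z_2-z_1$ and $z_3-z_1$ is bounded away from $0$ and $\pi$, so $D\Pi=I+O(N)$. By \eqref{omega} and Lemma \ref{triangle}(a), the affine map multiplies each of these two vectors by $e^{U(p)+\ii\omega_t}(1+O(N))$. Integrate $Df$ from $\hat q$ to $\hat p$.
\end{proof}

\section{Preparations for the proof of the main theorem}
\subsection{The flux through a circle}
Call $\rho>0$ \emph{regular} if $\partial D_\rho$ contains no vertex and is tangent to no edge. Let $p_1,\dots,p_n$ be the points where this circle crosses edges, in counterclockwise order and indexed mod $n$. We have $n\geq3$ because the circle surrounds a vertex. Let $t_k$ be the triangle containing the arc from $p_k$ to $p_{k+1}$. Put
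\[
\omega_k=\omega_{t_k},\qquad j_k=\omega_k-\omega_{k-1},\qquad I(\rho)=\sum_k\omega_k\big(U(p_{k+1})-U(p_k)\big).
\]
The jump $|j_k|$ is at most a sum of two \emph{terms}, one for each $t\in\{t_{k-1},t_k\}$. The term is $0$, $|a_2|$ or $|a_3|$ according as $p_k$ lies on the side $23$, $12$ or $13$ of $t$. In particular $|j_k|\le2\pi$.

For a triangle $t$, let $\Delta_{1j}$ be the decrease of $U$ along the part of the side $1j$ in $D_\rho$, traversed from $1$ towards $j$. Put $P_t=a_2\Delta_{12}+a_3\Delta_{13}$.

\begin{lemma}\label{stokes}
We have $\sum_tP_t=-I(\rho)$. Moreover $P_t\ge-C\mu_t$ for all $t$, and $P_t\gtrsim\mu_t$ if $t\subset D_\rho$.
\end{lemma}
\begin{proof}
Orient $\partial t$ counterclockwise and regard $\omega$ as a function on it that is constant on each side. By \eqref{omega}, $-P_t=\int_{\partial t\cap D_\rho}(\omega-\omega_t)\,dU$. On summing over $t$, the terms with $\omega$ cancel. Since $dU$ integrates to zero around $t\cap D_\rho$, what remains is $\sum_t\omega_t\int_{t\cap\partial D_\rho}dU=I(\rho)$.

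As $U$ is monotone on edges, $P_t$ is a combination of $\En_{12}$ and $\En_{13}$ with coefficients in $[0,1]$, and $P_t=\En_t$ if $t\subset D_\rho$. Apply Lemma \ref{triangle}(b) and (d).
\end{proof}

\subsection{A winding lemma}
Let $\Gamma$ be the closed polygon with vertices $p^*_1,\dots,p^*_n$. Its $k$-th side $[p^*_k,p^*_{k+1}]$ lies in $t'_k$. The arcs of the circle in any one triangle do not cross, the map $p\mapsto p^*$ preserves order, and each edge is crossed at most twice. Since $\phi'$ is an embedding, $\Gamma$ is therefore a \emph{simple} polygon.

\begin{lemma}\label{winding}
Suppose that the arc of $\Gamma$ from $p^*_{k+1}$ to $p^*_m$ lies in an open square $Q$, and that each of $t'_k,t'_m$ has an interior point outside $\overline Q$. Then $|\omega_k-\omega_m|\lesssim1$.
\end{lemma}
\begin{proof}
We first show that the total signed turning of $\Gamma$ from side $k_0$ to side $k_1$, where $k_0\le k_1\le k_0+n$, is $\omega_{k_1}-\omega_{k_0}+O(1)$.

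At $p_b^*$, take the normal to the crossed edge that points into $t'_b$. Both adjacent sides of $\Gamma$ make angles of at most $\pi/2$ with it. So, up to $O(1)$, the turning is the sum of the rotations between successive normals. If the edges through $p_b^*$ and $p^*_{b+1}$ are distinct and meet at $i$, the rotation is $\pm\alpha'_i$, with the plus sign when $i$ is on the left. If they coincide, it is $\pm\pi$, according to the order of the two points on the edge. The same description, with $\alpha_i$ in place of $\alpha'_i$ and the same signs, applies to the convex polygon $p_1\cdots p_n$, whose turning is $O(1)$. By \eqref{omega}, the differences $\pm a_i$ telescope to $\omega_{k_1}-\omega_{k_0}+O(1)$.

For the lemma, we may assume $t_k\ne t_m$. After shortening the arc, we may also assume that no intermediate $t_b$ equals $t_k$ or $t_m$. If $m=k+1$, there is nothing to prove. Otherwise extend the arc at both ends, by segments through the interiors of $t'_k$ and $t'_m$, until it first reaches $\partial Q$. The result is a simple arc in $\overline Q$. Closing it up along $\partial Q$ gives a simple polygon, whose total turning is $\pm2\pi$. Hence the arc turns by $O(1)$, and the first part applies.
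\end{proof}

\subsection{Choosing a circle}\label{choose}
Let $0<\delta\le1$. Call $t$ \emph{short} if $\ell<\delta$, and \emph{long} otherwise. Put $w_t=\area(t\cap D_3)$, so that $\sum w_t\le9\pi$. If a long triangle contains a point $z\in\overline{D_2}$, then
\begin{equation}\label{pack}
w_t\gtrsim\theta\delta^2,\qquad\text{and}\qquad w_t\gtrsim\delta\min(s,\delta)\ \text{ if }\lambda_3(z)\le\tfrac12 .
\end{equation}
For the first bound, shrink $t$ about $z$ by the factor $\delta/\ell$. For the second, take the triangle spanned by $z+(\delta/\ell)(z_3-z)$ and a segment of length $\min(s,\delta)/4$ that starts at $z$ and is parallel to the base. For a short triangle, Lemma \ref{triangle}(a) gives
\begin{equation}\label{short}
s|a_2|+\ell|a_3|\lesssim sN\lesssim(\mu_t\area t)^{1/2}+\delta\mu_t ,
\end{equation}
as one sees by treating $N\le1$ and $N>1$ separately.

Let $J(r)$ be the sum of $\mu_t$ over the triangles whose base meets $\overline{D_r}$. This is a finite sum. From here through Section \ref{fluxsec}, $A$ is sufficiently large in terms of $\epsilon$, and
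\begin{equation}\label{setup}
\tau=A^{-1/100},\quad\delta=A^{-1/8},\quad\eta=A^{-10},\quad 1\le r\le2-\tau,\quad J(r+\tau)\le A .
\end{equation}
Let $\kappa=\kappa(\epsilon)>0$ be a small constant, to be fixed in terms of the constants of Lemma \ref{lip}. Let $Z$ be the set of points that lie in a triangle with $N>\kappa$ and within $\eta$ of one of its vertices.

\begin{lemma}\label{good}
There is a regular $\rho\in(r+\tau/3,r+2\tau/3)$ with the following properties.

(i) The triangles whose base is within $\delta$ of $\partial D_\rho$ have total distortion $\lesssim A^{7/8}/\tau$.

(ii) $\int_{\partial D_\rho}|\nabla U|^{3/2}\,|dz|\lesssim A^{3/4}/\tau$.

(iii) The terms of all the jumps, other than the terms $|a_3|$ of long triangles, have sum $\lesssim A^{7/8}/\tau$.

(iv) The length of $Z\cap\partial D_\rho$ is $\lesssim\eta A/\tau$.
\end{lemma}
\begin{proof}
By Markov's inequality, it suffices to bound the integral in $\rho$ of each quantity by $\tau$ times the stated bound. Let $\mathcal A$ be the annulus swept out by these circles. Since $\delta\ll\tau$, every triangle whose base is within $\delta$ of $\mathcal A$ is counted in $J(r+\tau)$. This includes every short triangle that meets $\mathcal A$.

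(i) A base with $s<\delta$ counts only for a set of $\rho$ of measure at most $3\delta$. By \eqref{pack}, only $O(\delta^{-2})$ relevant triangles have $s\ge\delta$. The integral is thus $\lesssim\delta A+\delta^{-2}$.

(ii) Use the first bound of Lemma \ref{U}(b) for the triangles counted in $J(r+\tau)$, and the second bound with \eqref{pack} for the others. For $\xi\ge A^{1/2}$, the area of $\{z\in\mathcal A:|\nabla U|>\xi\}$ is then $\lesssim(A+\delta^{-2})/\xi^2$. Hence $\int_{\mathcal A}|\nabla U|^{3/2}\lesssim A^{3/4}$.

(iii) The number of crossings of an edge, integrated in $\rho$, is at most the length of the edge inside $D_2$. By \eqref{short} and Cauchy--Schwarz, the short triangles contribute $\lesssim A^{1/2}+\delta A$. The base of a long triangle contributes $\lesssim\min(s,1)\lesssim w_t/\delta^2$.

(iv) A short triangle with $N>\kappa$ has $\mu_t\gtrsim\theta$, so its contribution to the area of $Z$ is $\lesssim s\eta\lesssim\mu_t\eta$. A long triangle contributes $\lesssim\theta\eta^2$ near $z_3$, and $\lesssim\eta\min(s,\eta)$ near a base vertex in $D_2$. Both are $\lesssim\eta w_t/\delta^2$. So $\area(Z\cap\mathcal A)\lesssim\eta A$.
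\end{proof}

\section{Proof of the main theorem}
Section \ref{fluxsec} contains the key estimate. Propositions \ref{finite}, \ref{zero} and \ref{convex} are proved in Sections \ref{finitesec}, \ref{constant} and \ref{delaunay}, respectively.

\subsection{A sublinear bound for the flux}\label{fluxsec}
\begin{prop}\label{flux}
Under \eqref{setup}, the radius given by Lemma \ref{good} satisfies
\[
|I(\rho)|\lesssim\tau^{-1}A^{7/8}\log A .
\]
\end{prop}
\begin{proof}
Write $U_k=U(p_k)$. By Lemma \ref{good}(ii) and H\"older's inequality,
\begin{equation}\label{holder}
\int_\gamma|\nabla U|\,|dz|\lesssim\tau^{-1}A^{1/2}\,(\text{length of }\gamma)^{1/3}
\end{equation}
for each arc $\gamma$ of the circle. By Lemma \ref{lip}(a), there is $C_1=C_1(\epsilon)$ such that, for every $v\in\mathbb R$, the sides of $\Gamma$ with $U_k,U_{k+1}<v$ have total length at most $C_1e^v$. Call $p_k$ \emph{tight} if both $t'_{k-1}$ and $t'_k$ have diameter at most $3C_1e^{U_k}$.

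\emph{Step 1: the jumps at tight points.} We claim that
\begin{equation}\label{nu}
\nu:=\sum_{p_k\text{ tight}}|j_k|\lesssim A^{7/8}/\tau .
\end{equation}
By Lemma \ref{good}(iii), we need only consider the terms $|a_3|$ of long triangles, and each triangle occurs at most twice. If the base is within $\delta$ of the circle, use $|a_3|\lesssim\theta+\mu_t$, together with \eqref{pack} and Lemma \ref{good}(i).

Otherwise $\lambda_3\ell\ge\delta$ at $p_k$. Tightness and Lemma \ref{U}(a) give $\Lambda\lesssim1/(\lambda_3^2\ell)$. Thus $\theta\Lambda\lesssim\theta/\delta$ if $\lambda_3\ge1/2$, and $\theta\Lambda\lesssim s/\delta^2$ if $\lambda_3<1/2$. In both cases \eqref{pack} gives
\[
|a_3|\lesssim\min(1,\theta+\theta\Lambda)\lesssim w_t/\delta^3 .
\]
These terms have sum $\lesssim\delta^{-3}=A^{3/8}$, which proves \eqref{nu}.

\emph{Step 2: one level at a time.} Since $\sum j_k=0$, summation by parts gives
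\[
I(\rho)=\int_{\mathbb R}\Phi(v)\,dv,\qquad \Phi(v)=\sum_{U_k<v}j_k .
\]
Fix $v$ with $\min U_k<v<\max U_k$; for almost all other $v$ we have $\Phi(v)=0$. Call $p_k$ \emph{low} if $U_k<v$. Let $n(v)$ be the number of maximal runs of consecutive low points. By \eqref{holder}, $\int n(v)\,dv\lesssim A^{1/2}/\tau$.

Take a square grid of mesh $2C_1e^v$. By the choice of $C_1$, we can translate it so that its lines avoid all sides of $\Gamma$ that join two low points. We also arrange that they avoid all the points $p^*_k$ and $z'_i$. Call side $k$ a \emph{stop} if $p_k,p_{k+1}$ are not both low and $t'_k$ meets the grid lines.

Removing the stops divides the points $p_k$ into \emph{blocks}. The part of $\Gamma$ spanned by a block lies in one open square of the grid. The sum of $j_k$ over a block is therefore $O(1)$ by Lemma \ref{winding}; it is zero if there is at most one stop. At most $n(v)$ blocks contain low points. In such a block, a point that is not low is either adjacent to a stop, or has both of its triangles inside a grid square and so is tight.

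In Step 3 we show that every point of such a block has $U_k\le v+M$, where $M=11\log A$. Granting this, we obtain
\[
|\Phi(v)|\lesssim n(v)+\sum_{p_k\text{ tight},\ v\le U_k\le v+M}|j_k| .
\]
Integrating in $v$ gives $|I(\rho)|\lesssim A^{1/2}/\tau+M\nu$, as required.

\emph{Step 3: the polygon does not collapse.} Suppose that a block contains a low point and also a point at which $U=U_0>v+M$. Let $\gamma$ be the arc of length $A^{-4}$ that starts at the second point and heads towards the low point within the block. Below, $o(1)$ refers to $A\to\infty$.

By \eqref{holder}, $U=U_0+o(1)$ on $\gamma$, so $\gamma$ reaches no low point. Each side of $\Gamma$ whose arc overlaps $\gamma$ is thus not a stop and has an endpoint that is not low. Its triangle $t'_k$ misses the grid lines, so $\diam t'_k\le3C_1e^v$. Consequently, all crossing points interior to $\gamma$ are tight. By Lemma \ref{U}(a), each point of $\gamma$ is within $Ce^{-M}\le\eta$ of a vertex of its triangle. Hence the crossing points cut $\gamma$ into arcs of length $O(\eta)$. The same lemma gives $|\hat p_k-p_k|\le\eta$ for these points.

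Since $\nu\le A$, we can cut $\gamma$ into $\lceil A^2\rceil$ equal pieces and choose one in whose interior the $|j_k|$ have sum at most $1/A$. Let $p_{k_0},\dots,p_{k_1}$ be the crossing points in its interior. They span an arc of length $L\asymp A^{-6}$, and $\omega_k=\omega_{k_0}+o(1)$ for $k_0\le k<k_1$. By Lemma \ref{lip},
\[
\big|e^{-U_0-\ii\omega_{k_0}}(p^*_{k+1}-p^*_k)-(\hat p_{k+1}-\hat p_k)\big|\le(C\kappa+o(1))\,|p_{k+1}-p_k|
\]
if $t_k$ has $N\le\kappa$. For the other $k$, the left side is $\lesssim|p_{k+1}-p_k|$. Their arcs lie in $Z$, so they have total length $o(L)$ by Lemma \ref{good}(iv). Sum over $k$, and fix $\kappa$ so that $C\kappa\le1/4$. Since $|\hat p_{k_1}-\hat p_{k_0}|=(1+o(1))L$, we obtain
\[
|p^*_{k_1}-p^*_{k_0}|\ge e^{U_0}L/2\gtrsim A^5e^v .
\]
This is impossible, because both points lie in one square of the grid.
\end{proof}

\subsection{Proof that the total distortion is finite}\label{finitesec}
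\begin{proof}[Proof of Proposition \ref{finite}]
We first show that
\begin{equation}\label{gain}
\text{\eqref{setup} implies }J(r)\le A^{9/10}.
\end{equation}
Take $\rho$ from Lemma \ref{good}. The triangles that meet $D_\rho$ fall into four classes.

(1) $t\subset D_\rho$. Then $P_t\ge c\mu_t$.

(2) $t\not\subset D_\rho$, and the base is within $\delta$ of $\partial D_\rho$. Then $P_t\ge c\mu_t-C\mu_t$, and the total error is controlled by Lemma \ref{good}(i). The triangles in the two remaining classes are long.

(3) The base is outside $D_\rho$, at distance more than $\delta$ from it. Such a triangle is not counted in $J(r)$, and $P_t=a_3\Delta_{13}$. If $P_t<0$, then $\Lambda\gtrsim1$ and $|a_3|\lesssim\theta$ by Lemma \ref{triangle}(b). For $\Lambda\le1$ this gives $|\Delta_{13}|\lesssim1$. For $\Lambda>1$, the function $X$ is positive, affine and increasing along the side $13$. The part of this side in $D_\rho$ has length at most $4$ and starts at distance at least $\delta$ from $z_1$, so $|\Delta_{13}|\le2\log(1+4/\delta)$. In either case $P_t\ge-Cw_t/\delta^3$ by \eqref{pack}.

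(4) The base is inside $D_\rho$, at distance more than $\delta$ from $\partial D_\rho$, and $z_3$ is outside. Then $P_t=\En_{12}+a_3\Delta_{13}$, where $\Delta_{13}=2\log(1+(\Lambda-1)\lambda)$ for some $\lambda\in[\delta/\ell,1]$. If $\Lambda\ge K\ell/\delta$, Lemma \ref{triangle}(c) gives $P_t\ge c\mu_t$. Otherwise $\mu_t\lesssim\theta+s/\delta\lesssim w_t/\delta^3$, since $s\le4$. So $P_t\ge c\mu_t-Cw_t/\delta^3$ in both cases.

Adding these bounds and using Lemma \ref{stokes} and Proposition \ref{flux}, we get
\[
J(r)\lesssim|I(\rho)|+A^{7/8}/\tau+\delta^{-3}\lesssim A^{0.885}\log A .
\]
This proves \eqref{gain} for large $A$.

Now put $A_{k+1}=A_k^{10/9}$, $r_1=1$ and $r_{k+1}=r_k+A_k^{-1/100}$. Choose $A_1=A_1(\epsilon)$ so large that \eqref{gain} applies and all $r_k\le2$. If $J(r_k)>A_k^{9/10}$, then \eqref{gain} gives $J(r_{k+1})>A_k=A_{k+1}^{9/10}$. So $J(1)>A_1^{9/10}$ would force $J(2)=\infty$, which is false. Hence $J(1)\le A_1^{9/10}$.

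Replacing $\phi$ by $\phi/R$ adds a constant to $u$ and changes no $\mu_t$. Letting $R\to\infty$ gives $\sum_t\mu_t\le A_1^{9/10}$.
\end{proof}

\subsection{Proof that the conformal factor is constant}\label{constant}
\begin{proof}[Proof of Proposition \ref{zero}]
Replace $\phi$ by $\phi/R$, and let $m_R$ be the total distortion of the triangles that meet $\mathcal A=\{1\le|z|\le2\}$. Since $\sum\mu_t<\infty$, we have $m_R\to0$ as $R\to\infty$. Take $R$ so large that $m_R\le1$.

Lemma \ref{U}(b) gives $\int_{\mathcal A}|\nabla U|\lesssim m_R^{1/2}$. Next we bound $\int_1^2\sum_k|j_k|\,d\rho$, using \eqref{pack} and \eqref{short} with $\delta=1$. The short triangles contribute $O(1)$. A long triangle contributes $\lesssim\min(s,1)\lesssim w_t$ through its base, and $\lesssim\theta+\mu_t\lesssim w_t+\mu_t$ through its side $13$. So the integral is $O(1)$.

Hence some regular $\rho\in(1,2)$ has $\sum|j_k|\lesssim1$ and $\int_{\partial D_\rho}|\nabla U|\,|dz|\lesssim m_R^{1/2}$. Subtracting $\omega_1$ from every $\omega_k$ does not change $I(\rho)$, so $|I(\rho)|\lesssim m_R^{1/2}$. By Lemma \ref{stokes},
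\[
\sum_{t\subset D_1}\mu_t\lesssim m_R^{1/2}+m_R\longrightarrow0 .
\]
Any fixed triangle lies in $D_1$ once $R$ is large, so its distortion is zero.
\end{proof}

This completes case (a) of Theorem \ref{main}.

\subsection{The Delaunay case}\label{delaunay}
We now assume (b) and make no assumption on the angles. In the upper half-space model, let $\Sigma$ and $\Sigma'$ be the unions of the ideal triangles spanned by the faces of $\phi$ and $\phi'$. By \eqref{iso}, the map $\Psi(z,h)=(f(z),h/g(z))$ is an isometry on each ideal triangle. So $\Psi:\Sigma\to\Sigma'$ is an isometry of the glued surfaces, as in \cite{BPS}. The faces of $\Sigma$ are locally finite in $\HH$. Therefore a path of finite length in $\Sigma$, or in $\Sigma'$, meets only finitely many faces.

\begin{proof}[Proof of Proposition \ref{convex}]
It suffices to treat $\phi'$, since we may take $\phi'=\phi$. Let $B_t$ be the open circumdisk of $t'$.

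\emph{Step 1: the circumdisks contain no vertices.} Suppose that a vertex $w$ lies in $B_{t_0}$. Choose $w_0$ in the interior of $t'_0$ so that $[w_0,w)$ contains no vertex. Follow this segment until it reaches $w$ or first leaves $\Omega'$, and call the endpoint $\zeta$. On the way it passes through triangles $t'_0,t'_1,\dots$, entering $t'_k$ across an edge $e_k$.

By the Delaunay condition, the part of $B_{t_{k-1}}$ beyond the line of $e_k$ lies in $B_{t_k}$. So $\zeta\in B_{t_k}$ for all $k$. If the sequence were finite, then $\zeta=w$ would be a vertex of its last triangle, which is impossible. So it is infinite, $\zeta\notin\Omega'$, and the crossing points tend to $\zeta$.

Let $\iota(z)=1/(z-\zeta)$. Let $\beta^-_k$ and $\beta_k^+$ be the arcs of $\partial B_{t_{k-1}}$ and $\partial B_{t_k}$ beyond $e_k$. In the pencil of circular arcs joining the endpoints of $e_k$, the following occur in order: the arc through $\zeta$, the arc $\beta_k^-$, the arc $\beta_k^+$, and the arc complementary to the first. The map $\iota$ sends the first to an arc through $\infty$ and the last to a straight segment. Hence $\iota(\beta^+_k)$ is no longer than $\iota(\beta^-_k)$.

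Also, $\beta^+_k$ is the union of $\beta^-_{k+1}$ and an arc joining the two vertices in which $e_k$ and $e_{k+1}$ differ. It follows that the images under $\iota$ of the left endpoints of the $e_k$ have summable increments, and likewise for the right endpoints. So both sequences converge.

Suppose the two limits differ. Extend $\iota$ to an isometry of $\HH$, and consider the highest points of the images of the geodesics over the $e_k$. Their successive distances are summable, and consecutive ones lie in a common face. This gives a path of finite length in $\Sigma'$ that meets infinitely many faces, which is impossible.

So the limits agree. Since $e_k$ contains points tending to $\zeta$, both endpoints of $e_k$ must tend to $\infty$. A subsequence of the $e_k$ then converges to a full line through $\zeta$. This line misses $\Omega'$ by local finiteness, so it separates $w_0$ from $w$. This contradicts the connectedness of $\Omega'$.

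\emph{Step 2: convexity.} Let $Y'$ be the complement in $\HH$ of the open half-balls over the disks $B_t$. It is closed and convex. By Step 1, it contains the convex hull of the vertices and $\infty$. So it has interior, and $\Sigma'\subset\partial Y'$.

The complement of $Y'$ is connected, and nearest point projection maps it onto $\partial Y'$. So $\partial Y'$ is a connected convex surface. By invariance of domain, $\Sigma'$ is open in it. A rectifiable path in $\partial Y'$ cannot leave $\Sigma'$, since until it did so it would stay in finitely many closed faces. Hence $\Sigma'=\partial Y'$. Likewise $\Sigma=\partial Y$ for a closed convex set $Y$.

\emph{Step 3: an area bound.} In the Poincar\'e ball centered at any $o\in Y'$, the Euclidean area of $\Sigma'$ is at most $16\pi$. The same holds for $Y$ and $\Sigma$.

To see this, let $G_t\subset B_t$ be the open ideal triangle, for the Poincar\'e metric of $B_t$, with the same vertices as $t'$. For $\zeta\in G_t$, the largest open horoball at $\zeta$ disjoint from $Y'$ touches $Y'$ at a single point $\pi(\zeta)$, which is interior to the face over $t'$. So the sets $G_t$ are disjoint. The map $\pi$ is an isometry from $G_t$, with the Poincar\'e metric of $B_t$, onto the open face.

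Let $b\ge0$ be the distance from $o$ to this horoball. At $\zeta$, the Poincar\'e metric of $B_t$ is $e^b$ times the spherical metric. At $\pi(\zeta)$, the Euclidean metric of the ball is at most $2e^{-d(o,\pi(\zeta))}\le2e^{-b}$ times the hyperbolic metric. Thus $\pi$ expands spherical area by a factor of at most $4$, which proves the bound.

\emph{Step 4: the ideal boundary.} Give $\Sigma$ the Euclidean metric of the half-space. Give $\Sigma'$ the Euclidean metric of the ball centered at an interior point $o'$ of $Y'$. Then $\Psi$ is conformal.

Let $\gamma_\rho$ be the intersection of $\Sigma$ with the hemisphere of radius $\rho$ about $0$. It lies over a level curve of $|z|^2+h^2$, which is a proper convex function by Step 1. So $\gamma_\rho$ is a Jordan curve whenever $\rho\neq|z_i|$ for all $i$. Let $\Sigma_R=\bigcup_{R\le\rho\le2R}\gamma_\rho$.

Since $0$ is a vertex, the point $(0,R)$ lies in $Y$. Step 3, applied at this point, gives $\area\Sigma_R=O(R^2)$. Step 3, applied at $o'$, gives $\area\Psi(\Sigma_R)\to0$. By the coarea formula and Cauchy--Schwarz,
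\[
\int_R^{2R}\operatorname{length}\Psi(\gamma_\rho)\,d\rho\le\big(\area\Sigma_R\cdot\area\Psi(\Sigma_R)\big)^{1/2}=o(R).
\]
So the length of $\Psi(\gamma_{\rho_n})$ tends to $0$ along some sequence $\rho_n\uparrow\infty$.

Radial projection from $o'$ maps $\Sigma'$ homeomorphically onto the complement of the ideal boundary of $Y'$. Adding the vertices, we obtain an embedding of $|T|$ in the sphere. The curves $\gamma_{\rho_n}$ bound an exhaustion of $|T|$ by disks, and their images are Jordan curves whose diameters tend to $0$. So the embedding omits exactly one point. The ideal boundary of $Y'$ therefore consists of the vertices and one further point, which must be $\infty$.
\end{proof}

We conclude with the following result.

\begin{theorem}[{Luo--Luo--Rao \cite[Theorem 1.2]{LLR}}]
Let $Y,Y'$ be closed noncompact convex subsets of $\HH$ with interior. Suppose that both ideal boundaries have one-dimensional Hausdorff measure zero. Then every isometry $\partial Y\to\partial Y'$ of the intrinsic path metrics extends to an isometry of $\HH$.
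\end{theorem}

By Proposition \ref{convex}, this applies to $\Psi$. The extension sends $z_i$ to $z'_i$ and matches the two ideal boundaries, so it fixes $\infty$. It therefore acts on $\C$ as a similarity, and $u$ is constant. This completes case (b) of Theorem \ref{main}.

\section{A flexible triangulation of the plane}
By a \emph{conformal pair} we mean a finite triangulation of a closed disk together with two orientation-preserving geodesic embeddings whose PL metrics are discretely conformal. Their images are Jordan polygons $P$ and $P'$. We denote vertices by their positions in $P$, and use primes for the positions in $P'$.

\begin{lemma}\label{moves}
In each of the following situations the conformal pair can be extended, with the new $P'$ in an arbitrarily small neighborhood of the old one.

(a) If $ab$ is a boundary edge and a triangle $abv$ meets $P$ only in $ab$, then this triangle can be added.

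(b) Let $b$ be a boundary vertex whose boundary neighbors $a,c$ are both at distance $R$ from $b$. Suppose that the rays $ba$ and $bc$ bound a sector of angle less than $1$ that meets $P$ only in the edges $ba$ and $bc$. Then a fan of triangles at $b$ can be added in this sector so that $b$ becomes interior and all new vertices are at distance at least $R$ from $b$.
\end{lemma}
\begin{proof}
(a) We only need $v'$ to satisfy
\[
\frac{|v'-a'|}{|v'-b'|}=e^{(u_a-u_b)/2}\,\frac{|v-a|}{|v-b|},
\]
for then $u_v$ can be defined consistently. This locus is a circle or a line crossing the edge $a'b'$ at right angles. Choose $v'$ on it, just outside $P'$.

(b) Let $\iota(z)=(z-b)/|z-b|^2$ and $\iota'(z)=e^{u_b}(z-b')/|z-b'|^2$. Consider fans with outer vertices $a=v_0,v_1,\dots,v_m=c$, and define $u$ at the new vertices from the lengths of the edges $bv_k$. The extended pair is conformal exactly when
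\[
|\iota(v_{k+1})-\iota(v_k)|=|\iota'(v'_{k+1})-\iota'(v'_k)|\qquad\text{for all }k .
\]
So it suffices to find two polygonal paths of equal length, one from $\iota(a)$ to $\iota(c)$ and one from $\iota'(a')$ to $\iota'(c')$. Each must sweep out the exterior angle of its polygon with strictly monotone argument. We then subdivide both at the same values of arclength, including all their corners.

Let the second path leave $\iota'(a')$ almost radially outwards, go around at a very large radius, and return almost radially. Every resulting fan lies in a thin neighborhood of the edges $a'b'$ and $b'c'$, and meets $P'$ only in these edges. Let the first path zigzag between the circles of radii $1/R$ and $1/(2R)$ so many times that it is longer than the second. Finally, pull an interior corner of the second path radially outwards until the lengths agree. This only shrinks the region in which its fans lie.
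\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
We construct an increasing sequence of conformal pairs with the following property. There is a ray from each boundary vertex of $P$, such that the rays cut the exterior of $P$ into convex regions, one for each boundary edge, and their directions turn strictly counterclockwise from each vertex to the next. Start with one equilateral triangle, $u=0$, and rays pointing away from its center.

Given such a pair, thicken the ray at each boundary vertex $b$ to a narrow sector $W_b$. Choose the sectors so that they are disjoint, have disjoint sets of directions, and meet $P$ only at their tips. Let $a_b$ and $c_b$ be the points at distance $R$ from $b$ on the clockwise and counterclockwise sides of $W_b$.

If $d$ is the boundary vertex following $b$, then $b,d,a_d,c_b$ span a convex quadrilateral between $W_b$ and $W_d$. Add it, as the triangles $bda_d$ and $ba_dc_b$, by Lemma \ref{moves}(a). After doing this for all boundary edges, apply Lemma \ref{moves}(b) in each $W_b$. At every new boundary vertex in $W_b$, take the ray pointing directly away from $b$. These rays have the required property.

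The old polygon $P$ lies in the interior of the new one, and the new boundary tends to infinity as $R\to\infty$. At the $n$-th step, choose $R$ so that the new $P$ contains $D_n$, and keep the new $P'$ within $2^{-n}$ of the old one. In the union of all the pairs, every vertex is interior. The first map is a geodesic homeomorphism onto $\C$. The second is continuous and injective, hence an embedding, and its image is bounded.
\end{proof}

\end{document}
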